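# Compactness properties of locally compact right-angled Artin groups: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castellano, Marchionna, Nucinkis and Santos Rego attach a locally compact group to a finite graph and a continuous open monomorphism $\varphi\colon O\to U$. They give sufficient conditions for its compactness properties when $\varphi(O)=O$ or $O=U$. We give necessary and sufficient conditions for every graph, every $\varphi$ and every commutative coefficient ring, with no finiteness hypothesis on $U$ or $O$. The criterion extends to a large class of other Artin groups. We also prove that their connectivity bound for the generalised Salvetti complex is sharp, decide when this complex is a classifying space for proper actions, and compute the rational cohomological dimension for every profinite $U$.

## 1. Introduction

Let $U$ be a locally compact Hausdorff group, $O\le U$ an open subgroup, and $\varphi\colon O\to U$ a continuous open monomorphism. Let $\Gamma$ be a finite graph with vertex set $S\neq\emptyset$, right-angled Artin group $A$ and flag complex $L$. The *topological RAAG* of [CMNS], written $\mathcal A_\Gamma(\varphi)$ there, is
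$$G=G_\Gamma(\varphi)=\langle\, U,\ A \mid s\omega s^{-1}=\varphi(\omega)\quad(s\in S,\ \omega\in O)\,\rangle .$$
It is locally compact and contains $U$ as an open subgroup.

Throughout, $R$ is a nonzero commutative ring and $n\ge1$. We write $\mathrm{CP}_n(R)$ and $\mathrm C_n$ for the compactness properties of Abels and Tiemeyer [AT]; the condition $\mathrm{CP}_0(R)$ is vacuous.

### Previous results

The best results I know for these groups are those of [CMNS].

* **[CMNS, Theorem 6.1].** Suppose $\varphi(O)=O$. If $U$ is $\mathrm{CP}_n(R)$ and $O$ is $\mathrm{CP}_{n-1}(R)$, then $G$ is $\mathrm{CP}_n(R)$. If $G$ and $O$ are $\mathrm{CP}_n(R)$, so is $U$.
* **[CMNS, Theorem 6.2].** Suppose $O=U$ and $\Gamma$ is connected. If $U$ is $\mathrm{CP}_n(R)$ and $\tilde H_i(L;\mathbb Z)=0$ for $i\le n-2$, then $G$ is $\mathrm{CP}_n(R)$.

Both have analogues for $\mathrm C_n$, and both use a generalised Salvetti complex $X$. In the first case $X$ is CAT(0). In the second, its connectivity is at least $\operatorname{conn}_h(L)+1$, where $\operatorname{conn}_h$ denotes integral homological connectivity. The authors leave open whether this bound is sharp (Remark 5.41) and ask when $X$ is a classifying space (Question 6.7). For profinite $U$ they compute $\operatorname{cd}_{\mathbb Q}G$ when $X$ is $\mathbb Q$-acyclic (Theorem 6.8).

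If $O=U$ is discrete and $\Gamma$ is connected, then $G$ is a fibre product over $\mathbb Z$. In that special case, parts of Theorem A can also be extracted from work on fibre products [Ku, LS] and $\Sigma$-invariants [MMV, BG].

### New results

The answer involves the following groups, which do not depend on $\Gamma$:
$$H=\langle U,t\mid t\omega t^{-1}=\varphi(\omega)\ (\omega\in O)\rangle,\qquad K=\langle O,t\rangle\le H,\qquad V=\langle O,\varphi(O)\rangle\le U .$$
If $\Gamma$ is a single vertex, then $G=H$.

**Theorem A.** *Let $\varphi$ be arbitrary.*

**(a)** *Suppose $\Gamma$ is connected and has an edge. Then $G$ is $\mathrm{CP}_n(R)$ if and only if all of the following hold.*

1. *$H$ is $\mathrm{CP}_n(R)$.*
2. *$K$ is $\mathrm{CP}_{n-1}(R)$.*
3. *If $\varphi(O)\ne O$, then $\tilde H_i(L;R)=0$ for all $i\le n-2$. If $\varphi(O)=O$, then the chain complex $C_*(L,\mathrm{pt};R)$, with trivial action, is of type $\mathrm{FP}_{n-1}$ over $O/O^\circ$.*

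**(b)** *Suppose $\Gamma$ is disconnected. Then $G$ is $\mathrm{CP}_n(R)$ if and only if $O$ is $\mathrm{CP}_{n-1}(R)$ and $G_{\Gamma'}(\varphi)$ is $\mathrm{CP}_n(R)$ for each component $\Gamma'$.*

**(c)** *$G$ is $\mathrm C_n$ if and only if $G$ is $\mathrm{CP}_n(\mathbb Z)$ and $H$ is $\mathrm C_n$.*

Here $O^\circ$ is the identity component, and type $\mathrm{FP}_m$ for complexes is defined in §2. If $R$ is a field, the second half of condition 3 says that $O$ is $\mathrm{CP}_{n-1-i}(R)$ for every $i\le n-2$ with $\tilde H_i(L;R)\neq0$.

Under the finiteness hypotheses of [CMNS] the criterion simplifies.

**Corollary B.** *Suppose $U$ is $\mathrm{CP}_n(R)$, $O$ is $\mathrm{CP}_{n-1}(R)$, $\varphi(O)\neq O$, and $\Gamma$ has an edge. Then $G$ is $\mathrm{CP}_n(R)$ if and only if $V$ is $\mathrm{CP}_{n-1}(R)$ and $H_i(L;R)=0$ for $1\le i\le n-2$.*

Call $\varphi$ *nested* if $\varphi(O)\subseteq O$ or $O\subseteq\varphi(O)$.

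**Theorem C.** *The complex $X$ is simply connected for every $\varphi$. Suppose $\varphi(O)\ne O$ and $\Gamma$ has an edge, and let $L_1,\dots,L_c$ be the components of $L$.*

**(a)** *If $\varphi$ is nested, there are nonzero free abelian groups $\Lambda_i$ such that*
$$H_k(X;\mathbb Z)\cong\bigoplus_i\Lambda_i\otimes H_{k-1}(L_i;\mathbb Z)\qquad(k\ge2).$$
*In particular, for connected $\Gamma$ the connectivity of $X$ equals $\operatorname{conn}_h(L)+1$.*

**(b)** *If $U$ is compact and $\varphi$ is not nested, then $H_2(X;\mathbb Z)\ne0$.*

**(c)** *If $U$ is compact, then $X$ is a model for $\underline EG$ if and only if $\varphi$ is nested and every $L_i$ is contractible.*

In the excluded cases $X$ is a tree or a CAT(0) cube complex, and it is a model for $\underline EG$ when $U$ is compact.

**Theorem D.** *Let $U$ be profinite and put $d=\dim L+1$. If $\varphi(O)\ne O$, $d\ge2$ and $H_{d-1}(L;\mathbb Q)\ne0$, then $\operatorname{cd}_{\mathbb Q}G=d+1$. In all other cases $\operatorname{cd}_{\mathbb Q}G=d$.*

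### Other Artin groups

The definition of $G$ makes sense when the edges of $\Gamma$ carry labels $\ge2$ and $A$ is the corresponding Artin group. Then $L$ denotes the nerve, whose simplices are the nonempty $\sigma\subseteq S$ with finite Coxeter group $W_\sigma$. Call $(\Gamma,\varphi)$ *admissible* if each component of $\Gamma$ satisfies both of the following:

* its Artin group satisfies the $K(\pi,1)$ conjecture, that is, its Salvetti complex is aspherical;
* either $\varphi$ is nested, or any two vertices of the component are joined by a path of edges labelled $2$.

**Theorem A′.** *Theorem A and Corollary B hold for all admissible pairs.*

Right-angled graphs are admissible for every $\varphi$ [CD]. So are the graphs of the braid groups on at least five strands. A proof of the $K(\pi,1)$ conjecture in general has been announced in [OAI]; we do not use it. We claim nothing about non-admissible pairs.

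### Examples

**1.** Take $O=U=\mathbb Z_p$, $\varphi(x)=px$ and $\Gamma$ connected, so that $G=\mathbb Q_p\rtimes A$. If $L$ is an $(n-1)$-sphere with $n\ge2$, then $G$ is $\mathrm C_n$ but is not $\mathrm{CP}_{n+1}(R)$ for any $R$. If $L$ is a projective plane, then $G$ is compactly presented and $\mathrm{CP}_n(\mathbb Q)$ for all $n$, but is not $\mathrm{CP}_3(\mathbb Z)$. Thus topological RAAGs themselves behave like Bestvina–Brady groups, shifted by one degree.

**2.** The condition on $V$ is not automatic. Let $U=F(a,b)\times F(c,d)$ be discrete and $O=\langle ac^{-1},bc^{-1}\rangle$. Let $\varphi$ send these free generators to $ad^{-1}$ and $bd^{-1}$. Then $V$ is the Bestvina–Brady group of the 4-cycle, which is finitely generated but not $\mathrm{FP}_2(R)$ [BB]. If $\Gamma$ is a single edge, $G$ is therefore finitely presented but not $\mathrm{FP}_3(R)$, although $U$ and $O$ are of type $\mathrm F_\infty$.

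**A correction.** Example 1 for the 4-cycle contradicts [CMNS, Corollary 6.4], whose proof treats complete bipartite graphs as chordal. Example 1 for the cone on the 4-cycle contradicts the implication (3)⇒(1) of [CMNS, Theorem 6.3]. Neither statement is used below.

### Method and conventions

We split $G$ as an amalgam of $H$ and a fibre product. We then compare the Salvetti chain complex of $A$ with the chain complex of $L$, using the rescaling that Davis and Leary [DL] used to compute $\ell^2$-cohomology. The main point is that the finiteness of the cokernel of this comparison is controlled by $K$ alone.

A locally compact group $D$ is $\mathrm{CP}_n(R)$, respectively $\mathrm C_n$, exactly when $D/D^\circ$ is $\mathrm{FP}_n(R)$, respectively $\mathrm F_n$, in the sense of [CC]; see [ChW]. Every open subgroup of $G$ has identity component $U^\circ$. Factoring it out replaces $\varphi$ by the induced map $O/U^\circ\to U/U^\circ$ [CMNS, §3]. So **in §§2–6 we assume that $U$ is totally disconnected**. In §§3–5, $(\Gamma,\varphi)$ is any admissible pair.

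We will also use the isomorphism $G_\Gamma(\varphi)\cong G_\Gamma(\varphi^{-1})$ that fixes $U$ and inverts each $s\in S$. It reduces the nested case to $\varphi(O)\subseteq O$.

## 2. Finiteness conditions for complexes

Let $D$ be a totally disconnected locally compact group. A *module* is a discrete $RD$-module, and a *complex* is a non-negatively graded chain complex of modules. A *permutation module* is a direct sum of modules $R[D/\Omega]$ with $\Omega$ compact open. In [CC], a module is $\mathrm{FP}_m$ if it has a resolution by permutation modules that are finitely generated in degrees $\le m$. The group $D$ is $\mathrm{FP}_m$ if the trivial module $R$ is.

We use a version of the criterion of Bieri–Eckmann and Brown [BE, Br]. For a complex $C$, define $\operatorname{Ext}^i_D(C,Z)$ using an injective resolution of $Z$. Call a directed system of modules $(Z_j)$ *null* if its colimit is zero. Say that $C$ is $\mathrm{FP}_m$ if
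$$\varinjlim_j\operatorname{Ext}^i_D(C,Z_j)=0\quad\text{for all } i\le m\text{ and all null systems }(Z_j).$$
This depends only on the quasi-isomorphism type of $C$. It holds automatically if $C$ has no homology in degrees $\le m$.

**Lemma 2.1.**

**(a)** *Let $0\to C'\to C\to C''\to0$ be exact.*

* *If $C'$ and $C''$ are $\mathrm{FP}_m$, so is $C$.*
* *If $C'$ is $\mathrm{FP}_{m-1}$ and $C$ is $\mathrm{FP}_m$, then $C''$ is $\mathrm{FP}_m$.*
* *If $C$ is $\mathrm{FP}_{m-1}$ and $C''$ is $\mathrm{FP}_m$, then $C'$ is $\mathrm{FP}_{m-1}$.*

*Moreover, a complex whose $k$-th term is $\mathrm{FP}_{m-k}$ for every $k$ is $\mathrm{FP}_m$.*

**(b)** *For modules and $m\geq 0$, the two definitions agree.*

**(c)** *If $D'\le D$ is open, a complex is $\mathrm{FP}_m$ over $D'$ if and only if its induction to $D$ is $\mathrm{FP}_m$. In particular, $R[D/D']$ is $\mathrm{FP}_m$ if and only if $D'$ is.*

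**(d)** *Let $D\to D'$ be a continuous retraction onto an open subgroup. Let $E$ be an $R$-free $D$-module whose restriction to $D'$ has the trivial module $R$ as a direct summand. If $E$ is $\mathrm{FP}_m$, then $D'$ is $\mathrm{FP}_m$. In particular, $\mathrm{FP}_m$ passes to open retracts.*

*Proof.* (a) Use the long exact Ext sequence and exactness of directed colimits. For the last assertion, filter the complex by degree.

(c) Induction from an open subgroup is exact and left adjoint to restriction. Hence $\operatorname{Ext}_D^i(\operatorname{Ind}C,Z)=\operatorname{Ext}_{D'}^i(C,Z)$. Also, every null system over $D'$ is a direct summand of the restriction of its induction, and that induction is null.

(b) For compact open $\Omega$, the functor $\operatorname{Ext}^i_D(R[D/\Omega],-)$ is the cohomology of the profinite group $\Omega$, which commutes with directed colimits. So finitely generated permutation modules satisfy the Ext condition for all $m$. By (a), the definition of [CC] implies the Ext condition.

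Conversely, let $E$ satisfy the Ext condition. Apply it with $i=0$ to the null system of quotients of $E$ by finitely generated submodules. This shows that $E$ is finitely generated, so it is a quotient of a finitely generated permutation module. By (a), the kernel satisfies the Ext condition for $m-1$. Now use induction on $m$.

(d) Inflate $D'$-modules to $D$ along the retraction. The functor $Z\mapsto Z\otimes_RE$ is exact and preserves null systems. It induces natural maps
$$\operatorname{Ext}^i_{D'}(R,Z)\to\operatorname{Ext}^i_D(E,Z\otimes_RE).$$
Restricting to $D'$ and projecting to the summands $R$ and $Z$ gives a natural left inverse. The claim follows by passing to colimits. ∎

**Lemma 2.2.** *Suppose $D$ is not compactly generated. Let $C$ be a bounded complex of finitely generated free $R$-modules with trivial action. Then $C$ is $\mathrm{FP}_m$ over $D$ if and only if $H_i(C)=0$ for all $i<m$.*

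*Proof.* We may assume $C$ is not acyclic. Let $E=H_k(C)$ be its lowest nonzero homology module. We must show that $C$ is $\mathrm{FP}_k$ but not $\mathrm{FP}_{k+1}$.

The $k$-cycles form a direct summand of $C_k$, so $E$ is finitely generated over $R$. Replace $C_k$ by the cycles and all lower terms by zero. The resulting quasi-isomorphic complex maps onto $E$, placed in degree $k$. The kernel has no homology in degrees $\le k$. By Lemma 2.1(a), $C$ is $\mathrm{FP}_k$, and if $C$ is $\mathrm{FP}_{k+1}$ then $E$ is $\mathrm{FP}_1$.

Suppose $E$ is $\mathrm{FP}_1$, and let $\Omega$ be compact open. Then $N=\ker(R[D/\Omega]\otimes E\to E)$ is finitely generated. A finite generating set is supported on $D'/\Omega$ for some compactly generated open subgroup $D'\supseteq\Omega$. Hence $N$ maps to zero in $R[D/D']\otimes E$. But for $g\notin D'$ and $0\ne x\in E$, the element $(g\Omega-\Omega)\otimes x\in N$ has nonzero image. This is a contradiction. ∎

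## 3. A splitting of $G$

Fix $t\in S$. Fixing $U$ and sending every $s\in S$ to $t$ defines a left inverse of the natural map $H\to G$. So $H=\langle U,t\rangle$ is an open retract of $G$. Likewise, killing $U$ retracts $G$ onto $A$. Put
$$M=\langle t^kOt^{-k}:k\in\mathbb Z\rangle,\qquad\text{so that}\qquad K=M\rtimes\langle t\rangle .$$
By Britton's lemma, $K$ is the HNN extension of $V$ along $\varphi$. The Bass–Serre trees of $H$ and $K$ give exact sequences
$$0\to R[H/O]\to R[H/U]\to R\to0,\qquad 0\to R[K/O]\to R[K/V]\to R\to0. \tag{1}$$

**Lemma 3.1.** *If $\varphi(O)=O$, then $M=O$. Otherwise $M$ is not compactly generated.*

*Proof.* The first claim is clear. The kernel of $H\to\mathbb Z$ is the amalgam of the groups $U_k=t^kUt^{-k}$ along a line. In particular,
$$\langle U_k:k\le0\rangle\cap\langle U_k:k\ge1\rangle=\varphi(O).$$
If $M$ is compactly generated, it lies in the subgroup generated by finitely many $U_k$. Since $t$ normalises $M$, it then lies in both subgroups on the left. Thus $M=\varphi(O)$, and $O=t^{-1}Mt=M$. ∎

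Let $e\colon A\to\mathbb Z$ send each $s\in S$ to $1$, and put $B=\ker e$. **For the rest of §3 and in §4, $\Gamma$ is connected.**

**Lemma 3.2.** *$B$ centralises $M$.*

*Proof.* Suppose first that any two vertices are joined by a path of edges labelled $2$ (compare [DiL]). Consider
$$B_0=\langle r^{-1}s:r,s\in S\rangle,\qquad B_1=\langle sr^{-1}:r,s\in S\rangle .$$
Each is generated by its listed elements for which $r$ and $s$ are joined by an edge labelled $2$. Hence $B_0=B_1$. Also $tB_0t^{-1}=B_1$, because $B_0$ is generated by the elements $t^{-1}s$ and $B_1$ by the elements $st^{-1}$. Since $A=\langle B_0,t\rangle$, it follows that $B_0=B$.

Each $r^{-1}s$ centralises $O$ by the defining relations. As $t$ normalises $B$, the group $B$ centralises $M$.

Now suppose $\varphi(O)\subseteq O$. Let $r,s$ span an edge labelled $m$. The element $z=(rs)^m=(sr)^m$ commutes with $r$ and $s$, and $zs^{-1}$ is a positive word of length $2m-1$. For $\omega\in O$ and $k\ge0$ we get
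$$s^{-k}\omega s^k=z^{-k}(zs^{-1})^k\,\omega\,(zs^{-1})^{-k}z^k=z^{-k}\varphi^{k(2m-1)}(\omega)z^k .$$
The same formula holds for $r$. By connectedness, $s^{-k}\omega s^k$ is independent of $s\in S$. Hence conjugation by $s^{-1}$ agrees with conjugation by $t^{-1}$ on $M=\bigcup_{k\ge0}t^{-k}Ot^k$. So $A$ normalises $M$ and acts on it through $e$. ∎

It follows that
$$P:=MA=M\rtimes A=(M\times B)\rtimes\langle t\rangle$$
is an open subgroup of $G$. It retracts onto $A$ with kernel $M$, and onto $K$ with kernel $B$. We regard $A$-modules and $K$-modules as $P$-modules in this way. Define
$$I=\ker\big(R[P/K]\to R\big)=\ker\big(R[A/\langle t\rangle]\to R\big).$$

**Proposition 3.3.** *We have $G=H*_KP$. The group $G$ is $\mathrm{FP}_n$ if and only if $H$ is $\mathrm{FP}_n$ and $I$ is $\mathrm{FP}_{n-1}$ over $P$.*

*Proof.* The amalgam is generated by $U$ and $A$. The defining relations of $G$ hold in it, because $s\omega s^{-1}=t\omega t^{-1}$ in $P$ and $t\omega t^{-1}=\varphi(\omega)$ in $H$. This gives an inverse to the natural map $H*_KP\to G$.

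The Bass–Serre tree gives an exact sequence
$$0\to R[G/K]\to R[G/H]\oplus R[G/P]\to R\to0 .$$
So $\ker(R[G/K]\to R[G/P])$ maps isomorphically onto $\ker(R[G/H]\to R)$. That is,
$$0\to\operatorname{Ind}_P^GI\to R[G/H]\to R\to0 \tag{2}$$
is exact. Apply Lemma 2.1, recalling that $H$ is a retract of $G$. ∎

**Lemma 3.4.** *If $\Gamma$ has an edge and $I$ is $\mathrm{FP}_m$ over $P$, then $K$ is $\mathrm{FP}_m$.*

*Proof.* The elements $bK-K$, for $1\ne b\in B$, form an $R$-basis of $I$. The group $M$ fixes them, and $t$ permutes them by conjugating $b$.

Let $s$ be joined to $t$ by an edge labelled $l$. Then $b=(st)^lt^{-2l}\in B$ commutes with $t$. Also $b\ne1$. This is clear in the right-angled case. In general it holds because the Artin monoid embeds in $A$ [Pa] and no defining relation applies to the word $t^{2l}$.

So $K$ permutes the basis and fixes one of its elements. Thus $R$ is a direct summand of $I$ over $K$, and Lemma 2.1(d) applies. ∎

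## 4. Comparison with the nerve

For $w$ in a finite standard Coxeter subgroup $W_\sigma$, let $\ell(w)$ be its length and $\tilde w\in A$ its positive lift. For $\tau\subseteq\sigma$, let $W_\sigma^\tau$ be the set of shortest representatives of the cosets $wW_\tau$ in $W_\sigma$. Define elements of $RA$ by
$$p_\sigma=\sum_{w\in W_\sigma}(-1)^{\ell(w)}\tilde w,\qquad p_\sigma^\tau=\sum_{w\in W^\tau_\sigma}(-1)^{\ell(w)}\tilde w .$$
Lengths add in the unique factorisation $W_\sigma=W_\sigma^\tau W_\tau$, so $p_\sigma=p_\sigma^\tau p_\tau$. In the right-angled case, $p_\sigma=\prod_{s\in\sigma}(1-s)$.

Let $F$ be the cellular chain complex over $R$ of the universal cover of the Salvetti complex of $A$. It has an $RA$-basis element $[\sigma]$ of degree $|\sigma|$ for each $\sigma\in L\cup\{\emptyset\}$, and
$$\partial[\sigma]=\sum_{\tau\subset\sigma,\ |\tau|=|\sigma|-1}[\sigma:\tau]\;p_\sigma^\tau\,[\tau],$$
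where $[\sigma:\tau]=\pm1$ is the simplicial incidence number [Sa; DL, §7]. By admissibility, $F$ resolves $R$.

The subcomplex spanned by $[\emptyset]$ and $[\{t\}]$ resolves $R[A/\langle t\rangle]$. Let $\bar F$ be the quotient complex, regraded so that $[\sigma]$ has degree $\dim\sigma$. By the long exact homology sequence, $\bar F$ resolves $I$.

Put $\bar C=C_*(L,t;R)$, with trivial $M$-action. Then $\operatorname{Ind}_M^P\bar C=RA\otimes_R\bar C$.

**Proposition 4.1.** *There is an exact sequence of complexes of $P$-modules*
$$0\to\bar F\to\operatorname{Ind}_M^P\bar C\to Y\to0. \tag{3}$$
*The complex $Y$ is quasi-isomorphic to a complex $Y'$ of $A$-modules that is concentrated in degrees $1,\dots,\dim L$ and whose terms are finitely generated projective over $RB$. Moreover, $B$ is finitely generated.*

*Proof.* Map $x[\sigma]$ to $xp_\sigma\otimes\sigma$. This is a chain map because $p_\sigma^\tau p_\tau=p_\sigma$. Let $Y$ be its cokernel.

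Grade $RA=\bigoplus_kRB\,t^k$ by $e$. The lowest homogeneous component of $p_\sigma$ is $1$. The highest is $\pm\tilde w_0$, where $w_0$ is the longest element of $W_\sigma$. Both are units. So right multiplication by $p_\sigma$ is injective, and division with remainder gives
$$RA=RA\,p_\sigma\ \oplus\bigoplus_{0\le k<\ell(w_0)}RB\,t^k .$$
Hence (3) is exact, and each $Y_k$ is finitely generated free over $RB$.

Since $L$ is connected, $H_0(\bar C)=0$, and so $H_0(Y)=0$. Thus $Y_1\to Y_0$ is onto and splits over $RB$. Obtain $Y'$ by replacing $Y_1$ with the kernel of this map and $Y_0$ with zero.

Finally, the connecting map $H_1(Y)\to I$ is onto, so $I$ is finitely generated over $RB$. As a $B$-module, $I$ is the augmentation ideal of $RB$. Therefore $B$ is finitely generated. ∎

**Lemma 4.2.** *Let $E$ be an $A$-module that is finitely generated projective over $RB$. If $Q$ is a finitely generated permutation $K$-module, then $Q\otimes_RE$ is a direct summand of a finitely generated permutation $P$-module. Consequently, if $K$ is $\mathrm{FP}_m$, then $Y$ is $\mathrm{FP}_{m+1}$ over $P$.*

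*Proof.* A compact open subgroup $\Omega\le K$ lies in $M$, since $K/M\cong\mathbb Z$. So $\Omega$ commutes with $B$ and acts trivially on $E$. We have
$$R[K/\Omega]\otimes E=R[P/(\Omega\times B)]\otimes E\cong\operatorname{Ind}_{\Omega\times B}^PE .$$
Over $\Omega\times B$, the module $E$ is a summand of $R[(\Omega\times B)/\Omega]^r$ for some $r$. So the induced module is a summand of $R[P/\Omega]^r$.

If $K$ is $\mathrm{FP}_m$, take a permutation resolution of $R$ over $K$ that is finitely generated in degrees $\le m$. Tensor it with the $R$-flat module $E$. Lemma 2.1(a) shows that $E$ is $\mathrm{FP}_m$ over $P$. This applies to every term of $Y'$, and these terms lie in degrees $\ge1$. Hence $Y$ is $\mathrm{FP}_{m+1}$. ∎

## 5. Proof of Theorems A and A′ and Corollary B

**Part (a).** By Proposition 3.3 and Lemma 3.4, conditions 1 and 2 are necessary. Assume that they hold. Then $Y$ is $\mathrm{FP}_n$ by Lemma 4.2. Proposition 3.3, the sequence (3) and Lemma 2.1 give
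$$G\text{ is }\mathrm{FP}_n\iff I\text{ is }\mathrm{FP}_{n-1}\text{ over }P\iff\bar C\text{ is }\mathrm{FP}_{n-1}\text{ over }M .$$
If $\varphi(O)=O$, then $M=O$ and this is condition 3. Otherwise $M$ is not compactly generated, by Lemma 3.1. By Lemma 2.2, the last condition then says that $\tilde H_i(L;R)=0$ for $i\le n-2$.

**Part (b).** Let $G_1,\dots,G_c$ be the groups of the components. Comparing presentations shows that $G=G_1*_U\cdots*_UG_c$. So there is an exact sequence
$$0\to R[G/U]^{c-1}\to\bigoplus_iR[G/G_i]\to R\to0. \tag{4}$$

Suppose $O$ is $\mathrm{FP}_{n-1}$ and each $G_i$ is $\mathrm{FP}_n$. Then the retract $H$ is $\mathrm{FP}_n$. By (1), $U$ is $\mathrm{FP}_{n-1}$. By (4), $G$ is $\mathrm{FP}_n$.

Conversely, suppose $G$ is $\mathrm{FP}_n$. Each $G_i$ is an open retract: send all generators outside the $i$-th component to one generator inside it. So each $G_i$ is $\mathrm{FP}_n$, as is $H$.

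Choose $s$ outside the component of $t$. Send the component of $t$ to $t$ and all other generators to $s$. This retracts $G$ onto the double HNN extension $H'$ of $U$ with stable letters $s$ and $t$. Putting $z=t^{-1}s$, we have $H'=\langle H,z\mid[z,O]=1\rangle$. Hence
$$0\to R[H'/O]\to R[H'/H]\to R\to0$$
is exact. Since $H'$ and $H$ are $\mathrm{FP}_n$, the group $O$ is $\mathrm{FP}_{n-1}$.

**Part (c).** For $n=1$ all the properties involved mean compact generation, and the claim is clear. For $n\ge2$, type $\mathrm F_n$ means compactly presented and $\mathrm{FP}_n(\mathbb Z)$, and it passes to retracts [CC, Proposition 3.13 and Corollary 5.6]. It remains to show that $G$ is compactly presented if $H$ is compactly presented and $G$ is $\mathrm{FP}_2(\mathbb Z)$.

We use two facts from [CH, §§8.A–8.B]. Compact presentability is preserved by HNN extensions along compactly generated open subgroups. It is also preserved by quotients whose kernel is the normal closure of a compact set.

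For a compactly generated open subgroup $O'\le O$, the group
$$\tilde G=\langle H,\ z_s\ (s\in S\setminus\{t\})\mid[z_s,O']=1\rangle$$
is therefore compactly presented. It maps continuously and openly onto $G$ by $z_s\mapsto t^{-1}s$.

If $\Gamma$ is disconnected, (b) lets us take $O'=O$. The kernel is then normally generated by the finitely many Artin relators in $t$ and the elements $tz_s$.

If $\Gamma$ is connected with an edge, then $K$ is compactly generated by (a). So we may choose $O'$ with $K=\langle O',t\rangle$. Then $M$ is generated by the groups $t^kO't^{-k}$. Impose on $\tilde G$ the following compact set of relators:

* the Artin relators;
* the commutators $[b,\omega]$, where $b$ runs over words for a finite generating set of $B$ (Proposition 4.1) and $\omega$ runs over a compact generating set of $O'$.

These relators are trivial in $G$ by Lemma 3.2. In the quotient, the image of $B$ centralises $O'$ and is normalised by $t$. It therefore centralises $M\supseteq O$. So all defining relations of $G$ hold, and the quotient is $G$.

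If $\Gamma$ is a single vertex, then $G=H$ and there is nothing to prove. ∎

**Corollary B.** By (1), $H$ is $\mathrm{FP}_n$, and $K$ is $\mathrm{FP}_{n-1}$ if and only if $V$ is. Apply (a) to each component that has an edge, and then apply (b). ∎

## 6. Proof of Theorem D

From now on $\Gamma$ is right-angled. In this section $R=\mathbb Q$, so permutation modules are projective. Cohomological dimension does not increase on passing to closed subgroups [CW, Proposition 3.7]. As $\mathbb Z^d\le A$, we have $\operatorname{cd}_{\mathbb Q}G\ge d$.

By (4), $\operatorname{cd}_{\mathbb Q}G=\max_i\operatorname{cd}_{\mathbb Q}G_i$, so we may assume that $\Gamma$ is connected. By (1), $H$ and its subgroup $M$ have dimension at most $1$. This settles the case $d=1$.

Let $d\ge2$. By (2), $H^{i+1}(G,Z)\cong\operatorname{Ext}_P^i(I,Z)$ for $i\ge2$.

Since $O$ and $V$ are compact, (1) gives a finitely generated permutation resolution of length $1$ over $K$. By Lemma 4.2, each term of $Y'$ has projective dimension at most $1$ over $P$, and $Y$ is $\mathrm{FP}_m$ for all $m$. The complexes $Y'$ and $\bar C$ vanish above degree $d-1$. So $\operatorname{Ext}_P^i(Y,-)$ and $\operatorname{Ext}_M^i(\bar C,-)$ vanish for $i>d$.

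Now (3) gives $\operatorname{cd}_{\mathbb Q}G\le d+1$, together with an exact sequence
$$\operatorname{Ext}^d_P(Y,Z)\to\operatorname{Hom}_{\mathbb Q}\big(H_{d-1}(L;\mathbb Q),H^1(M,Z)\big)\to H^{d+1}(G,Z)\to0 .$$
The middle term vanishes if $H_{d-1}(L;\mathbb Q)=0$. It also vanishes if $\varphi(O)=O$, because $M$ is then compact. In these cases $\operatorname{cd}_{\mathbb Q}G=d$.

Otherwise $M$ is not $\mathrm{FP}_1$, by Lemmas 3.1 and 2.2. So some null system has $\varinjlim H^1(M,Z_j)\ne0$. After inducing, we may assume that the $Z_j$ are $G$-modules. In the colimit the left term vanishes and the middle term does not. Hence $H^{d+1}(G,Z_j)\ne0$ for some $j$. ∎

## 7. Proof of Theorem C

We recall $X$ from [CMNS, Definition 5.2], basing each cube at its top vertex. The vertex set is $G/U$. For each clique $\sigma$ there is a cube $c_\sigma$ with vertices $\tau^{-1}U$, for $\tau\subseteq\sigma$, where $\tau$ also denotes the product of its elements. The cubes of $X$ are the translates $gc_\sigma$, and a cube is determined by its vertices.

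The map $G/U\to A$ sends cubes bijectively to cubes of the universal cover of the Salvetti complex. So distinct cliques give distinct orbits, and the stabiliser of a cube fixes it pointwise.

For $u\in U$ and $s\in S$, the retraction onto $H$ shows that $sus^{-1}\in U$ if and only if $u\in O$. Hence
$$\operatorname{Stab}(c_\sigma)=\text{the domain of }\varphi^{|\sigma|}. \tag{5}$$

### Simple connectivity

Let $\hat G$ be the multiple HNN extension of $U$ with stable letters $S$. The kernel $N$ of $\hat G\to G$ meets $U$ trivially, so it acts freely on the Bass–Serre tree. By (5), the quotient graph is the 1-skeleton of $X$. Its fundamental group $N$ is generated by conjugates of the defining commutators of $A$. The corresponding loops are freely homotopic to boundaries of squares. So $X$ is simply connected.

### Part (a)

Assume $\varphi(O)\subsetneq O$. By (5), every $c_\sigma$ with $\sigma\neq\emptyset$ has stabiliser $O$.

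On $\Lambda=\mathbb Z[G/O]$ define $\theta_s(gO)=gs^{-1}O$. This is well defined because $sOs^{-1}\subseteq O$. Operators of adjacent vertices commute.

Let $\Gamma_i$ be the component corresponding to $L_i$. For an abelian group $N$ with such operators $\theta_s$, $s\in\Gamma_i$, form the complex
$$C^i(N)=\bigoplus_{\sigma\in L_i\cup\{\emptyset\}}N[\sigma],\qquad\partial(x[\sigma])=\sum_{s\in\sigma}[\sigma:\sigma\setminus s]\,\big((1-\theta_s)x\big)[\sigma\setminus s],$$
graded by $|\sigma|$. In positive degrees, the cellular chain complex of $X$ is $\bigoplus_iC^i(\Lambda)$. So $H_k(X)=\bigoplus_iH_k(C^i(\Lambda))$ for $k\ge2$.

By Lemma 3.2, the group $M_i=\bigcup_{k\ge0}s^{-k}Os^k$ is independent of $s\in\Gamma_i$. Put
$$\Lambda_i=\ker\big(\mathbb Z[G/O]\to\mathbb Z[G/M_i]\big).$$
This is free abelian, and it is nonzero because $M_i\ne O$.

The Artin group $A_i$ of $\Gamma_i$ normalises $M_i$ and meets it trivially. So $\mathbb Z[G/M_i]$ is a free right $\mathbb ZA_i$-module. Hence $C^i(\mathbb Z[G/M_i])$ is a direct sum of copies of the Salvetti resolution for $A_i$, and it has no homology in positive degrees. It follows that $H_k(C^i(\Lambda))=H_k(C^i(\Lambda_i))$ for $k\ge1$.

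The group $\Lambda_i$ is spanned by the elements $gmO-gO$ with $m\in M_i$. Such an element is killed by $\theta_s^k$ as soon as $s^kms^{-k}\in O$. So for $s\in\Gamma_i$ the operator $\theta_s$ is locally nilpotent on $\Lambda_i$, and $1-\theta_s$ is invertible there. Therefore
$$x[\sigma]\longmapsto\Big(\prod_{s\in\sigma}(1-\theta_s)\Big)x\otimes\sigma$$
is an isomorphism of complexes $C^i(\Lambda_i)\cong\Lambda_i\otimes\tilde C_{*-1}(L_i)$. This proves the homology formula. The statement on connectivity follows from the Hurewicz theorem.

### Part (b)

Let $\{s,t\}$ be an edge, and orient cubes by ordering their types. By (5), the square $q=t\,c_{st}$ has stabiliser $O\cap\varphi(O)$. Its boundary is
$$\partial q=t(c_t-c_s)+(c_s-s^{-1}t\,c_t).$$
The first summand is fixed by $\varphi(O)$. The second is fixed by $O$, because $s^{-1}t$ centralises $O$.

Consider the bipartite coset graph with vertices $V/O\sqcup V/\varphi(O)$ and edges $V/(O\cap\varphi(O))$. It is finite because $V$ is compact. Every vertex has degree at least $2$ because $\varphi$ is not nested. So it contains a circuit. The alternating sum of the corresponding squares $vq$ is a nonzero 2-cycle $\zeta$ of $X$.

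Let $\rho\colon G\to G$ fix $U$ and $s$ and send all other generators to $t$. Define an endomorphism $f$ of $C_2(X)$ by $f(gc_{sr})=\rho(g)c_{st}$, and by $f=0$ on squares whose type does not contain $s$. This is well defined by (5). Clearly $f(\zeta)=\zeta$.

On the other hand, $f$ kills all boundaries. This is immediate for 3-cubes whose type does not contain $s$. For the others,
$$f(\partial\, gc_{srr'})=\rho(g)\big(-(1-t^{-1})c_{st}+(1-t^{-1})c_{st}\big)=0 .$$
Hence $\zeta$ is not a boundary.

### Part (c)

All stabilisers are compact. So $X$ is a model for $\underline EG$ exactly when $X^\Omega$ is contractible for every compact subgroup $\Omega$ [Lü, Theorem 1.9]. By (b) we may assume $\varphi(O)\subsetneq O$.

*Reduction.* Put $P_i=G_{\Gamma_i}(\varphi\colon O\to O)$. Comparing presentations shows that $G$ is the fundamental group of a star of groups with centre $U$, leaves $P_i$ and edge groups $O$.

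Let $X_i$ be the union of the $P_i$-translates of the cubes $c_\sigma$ with $\sigma\in L_i$. It is the generalised Salvetti complex of $P_i$. Each cube of positive dimension lies in exactly one piece $gX_i$. The incidence graph of vertices and pieces is the Bass–Serre tree $T$ of this splitting.

A compact subgroup $\Omega$ fixes a nonempty subtree $T^\Omega$. The space $X^\Omega$ consists of the fixed vertices and the fixed sets in the $\Omega$-invariant pieces, glued at vertices in the pattern of $T^\Omega$. So $X^\Omega$ is contractible if all these fixed sets are. Also, each nonempty one is a retract of $X^\Omega$.

We may therefore assume that $\Gamma$ is connected and $O=U$. It suffices to prove:

1. if $X^O$ is contractible, then so is $L$;
2. if $L$ is contractible, then so is $X^\Omega$ for every compact $\Omega$.

Now $G=M\rtimes A$, and $M$ is the union of the compact open groups $O_k=t^kOt^{-k}$, which strictly decrease as $k$ grows. The $A$-translates of the cubes $c_\sigma$ form a copy $\Sigma$ of the universal cover of the Salvetti complex. We have $X=M\Sigma$, and the quotient by $M$ retracts $X$ onto $\Sigma$. The cube $ac_\sigma$ has stabiliser $O_{e(a)}$.

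Let $\Sigma_k$ be the union of the cubes $ac_\sigma$ with $e(a)\le k$. It is a deformation retract of the Bestvina–Brady sublevel set at height $k$. So it is homotopy equivalent to a nonempty wedge of copies of $L$, by [BB, Theorem 8.6]; see also [CMNS, Proposition 5.39]. In particular, $\Sigma_k$ is contractible if and only if $L$ is.

*Proof of 1.* Let $k>0$ and $m\in M$. Choose $j\le0$ with $m\in O_j$. In $O_j$, the subgroup $mO_km^{-1}$ has larger finite index than $O$, so it cannot contain $O$. Hence the retraction $X\to\Sigma$ maps $X^O$ into $\Sigma_0$. As $\Sigma_0\subseteq X^O$, the complex $\Sigma_0$ is a retract of $X^O$. This proves 1.

*Proof of 2.* The compact group $\Omega$ lies in some $O_j$, so $X^\Omega$ is nonempty. It is covered by the subcomplexes $m\Sigma_k$ with $m\in M$ and $\Omega\le mO_km^{-1}$. We have
$$m\Sigma_k\cap m'\Sigma_{k'}=m\Sigma_l,$$
where $l$ is the largest integer $\le\min(k,k')$ with $m^{-1}m'\in O_l$. So every finite intersection of members of the cover is nonempty and contractible. By the nerve theorem, $X^\Omega$ is contractible. ∎
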